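# Factoring Ore polynomials and splitting central simple algebras over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas, Lobillo and Navarro reduced the factorization of Ore polynomials over $\mathbb F_q(t)$ to finding zero divisors in simple algebras over global function fields, and left that problem open. We give a Las Vegas algorithm that decomposes any central simple algebra over any global function field of characteristic $p$ in expected time $p^{1/2}N^{O(1)}$, where $N$ is the input length. The degree, index and ramification of the algebra and the genus of its centre are unrestricted. We deduce the same bound for completely factoring Ore polynomials. Both problems are therefore solvable in expected polynomial time in every fixed characteristic. In arbitrary characteristic, both reduce in expected polynomial time to computing class numbers of curves.

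## 1. Introduction

### 1.1 Previous results

Let $R=D[X;\sigma,\delta]$ be an Ore extension of a division ring, with $Xa=\sigma(a)X+\delta(a)$, and suppose that $R$ is finite over its centre. Gómez-Torrecillas, Lobillo and Navarro [GLN] compute the bound of $f\in R$ and use it to split $f$ into factors with irreducible bounds. Their complete factorization theorem [GLN, §5] is conditional: it assumes a procedure for finding zero divisors in simple algebras. They show that the earlier algorithm of Giesbrecht and Zhang [GZ] for $D=\mathbb F_q(t)$ lacks this step, and they leave the problem open [GLN, §§6.2, 7].

The centres of these simple algebras can have arbitrarily large genus, even for $D=\mathbb F_3(t)$ and $\sigma(t)=-t$. The best results known to me are the following.

* Ivanyos, Rónyai and Szántó [IRS] compute radicals and simple components over global function fields in polynomial time. They do not decompose the simple components.
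* Ivanyos, Kutas and Rónyai [IKR1] find an isomorphism $A\cong M_n(\mathbb F_q(t))$ in randomized polynomial time. Their method depends on the splitting of vector bundles on $\mathbb P^1$. Montessinos [Mo, §1] explains why it fails in positive genus.
* Gómez-Torrecillas, Kutas, Lobillo and Navarro [GKLN] treat nonsplit algebras with centre $\mathbb F_q(t)$ and degree prime to $q$, under further hypotheses.
* Split quaternion algebras over quadratic extensions of $\mathbb F_q(t)$ can be handled in polynomial time; see [IKR2] and [CKMZ].
* Pagès [Pa] treats differential operators in characteristic $p$. He solves the relevant norm equation over general function fields in time polynomial in its size and linear in $p$. The equation is specific to that case.
* Over number fields, Kutas and Montessinos [KM] reduce the split case to computing $S$-unit groups, extending Simon's approach to norm equations [Si]. This gives a polynomial-time quantum algorithm under GRH.

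### 1.2 New results

Put $K=\mathbb F_p(s)$. A *function field* is a finite extension of $K$, not necessarily separable. Fields and algebras are given by structure constants over $K$, and polynomials are written densely. Let $N$ be the bit length of the input. A *Las Vegas* algorithm always returns a correct answer. A *class number oracle* returns the integer $|\operatorname{Pic}^0(E)|$ for a given function field $E$.

**Main Theorem.** *Consider the following problems.*

1. *Given a function field $F$ and a central simple $F$-algebra $A$, compute a simple $A$-module, a division algebra $\Delta$ and an isomorphism $A\cong M_r(\Delta)$.*
2. *Given finitely many matrices in $M_d(K)$, compute a composition series of $K^d$ under the algebra they generate.*
3. *Given a finite-dimensional division $K$-algebra $D$, a $K$-linear automorphism $\sigma$, a $K$-linear $\sigma$-derivation $\delta$, and $f\in D[X;\sigma,\delta]$ of positive degree, factor $f$ into irreducibles.*

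*Each problem has a Las Vegas algorithm of expected running time $N^{O(1)}$ with a class number oracle, and $p^{1/2}N^{O(1)}$ without any oracle. The implied constants are absolute.*

**Corollary A.** *Let $R=\mathbb F_q(t)[X;\sigma,\delta]$ be noncommutative, with $\sigma$ an automorphism. Let $\mu$ be the order of $\sigma$ if $\sigma\ne\mathrm{id}$, and let $\mu=p$ otherwise. Polynomials in $R$ can be completely factored in expected time $p^{1/2}(\mu N)^{O(1)}$.*

Here $\mu^2$ is the rank of $R$ over its centre, which is also a parameter in the complexity estimates of [GLN].

**Corollary B.** *Given a cyclic extension $E/F$ of function fields, a generator of its Galois group, and $a\in F^*$, one can solve $\mathrm N_{E/F}(b)=a$, or decide that there is no solution, in expected time $p^{1/2}N^{O(1)}$.*

Thus, over global function fields, the factorization theorem of [GLN] becomes unconditional and acquires a running time bound. To my knowledge, no classical polynomial-time algorithm was known even for quaternion algebras over general function fields of characteristic $3$, or for the ring $\mathbb F_3(t)[X;\sigma]$ above.

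I do not obtain time polynomial in $\log p$ without the oracle. For large $p$, the algorithms of [IKR1, IKR2, GKLN] remain faster in the cases they cover. The factor $p^{1/2}$ comes only from point counting.

### 1.3 Method

As in [KM], we describe an algebra of degree $n$ by a Brauer factor set in Amitsur's form. Computing the relevant $S$-unit group would involve discrete logarithms in a Jacobian. The main point is that this can be avoided. A norm identity lets us work modulo $n$-th powers (§5). The $S$-units modulo $n$-th powers have small representatives, and these can be computed from the *order* of the class group alone (§4). Eisenstein extensions then reduce the general case to the split case, without computing Hasse invariants (§6).

Several ingredients of §§3–4 have precedents. Couveignes [Co] and Bruin [Br] compute torsion in Picard groups from the zeta function. Testing powers with residue characters is an idea of Adleman [Ad]. Rück [Ru] uses logarithmic derivatives for $p$-torsion. We prove the versions we need.

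## 2. Standard tools

From now on, "compute" means by a Las Vegas algorithm in expected polynomial time, with output of polynomially bounded size. The exponent $n$ is counted in unary. Class numbers are written in binary.

**(T1) Linear algebra.** We can do linear algebra over function fields, compute Hermite normal forms over $\mathbb Z$, and factor polynomials over finite fields and over $\mathbb Z$. A product of polynomially many matrices over $K$ of polynomial size has polynomial size: after clearing denominators, degrees add.

**(T2) Algebras [IRS].** We can compute the radical of a finite-dimensional $K$-algebra and the simple components of its semisimple quotient. In particular, we can decompose a product of function fields into its factors. Applying this to $E[Y]/(\varphi)$, we can find the roots in a function field $E$ of a polynomial $\varphi$.

**(T3) Function fields** (see [He], [Di, §2] and [Mo, §2.1]). For a function field $E$, we can compute its full constant field $k$, its genus $g$, and a presentation $E=k(x,y)$ with $y\ne0$. Its equation $\varphi(x,y)=0$ is absolutely irreducible, and monic and separable in $y$. A separating element is $x=s^{1/p^e}$, where $e$ is maximal such that this root lies in $E$.

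We can compute divisors of functions, the places above or below a given place, the place of a smooth point of $\varphi=0$, and an element of valuation $1$ at finitely many given places. We can compute the Riemann–Roch space of $\mathfrak a=\sum e_{\mathfrak p}\mathfrak p$ in time polynomial in the size of $E$ and the *height* $\sum|e_{\mathfrak p}|\deg\mathfrak p$. In particular, we can find a function with a given principal divisor of polynomial height.

In §§2–4, let $q=|k|$, let $d$ be the total degree of $\varphi$, and let $C$ be the smooth projective curve of $E$. Let $k_m$ be the extension of $k$ of degree $m$. If $P\in C(k_m)$ lies over the place $\mathfrak p$, put
$$[P]=(m/\deg\mathfrak p)\,\mathfrak p.$$
This is a divisor of $E$ of degree $m$.

**(T4) Weil's bounds** (see [Ro, Ch. 9] and [De]). With $Q=q^m$, we have $\big||C(k_m)|-Q-1\big|\le2g\sqrt Q$. Moreover:

(i) If $\chi$ is a character of finite order of $\operatorname{Pic}(E)$ that is nontrivial on $\operatorname{Pic}^0(E)$, then
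$$\Big|\sum_{P\in C(k_m)}\chi([P])\Big|\le 2g\sqrt Q.$$

(ii) Let $\psi$ be a character of $k_m^*$ of prime order $\ell$. Suppose $f\in E^*$ is not an $\ell$-th power in $\bar kE$ and has $z$ distinct geometric zeros and poles. Summing over the points of $C(k_m)$ other than these,
$$\Big|\sum_P\psi(f(P))\Big|\le(2g+z)\sqrt Q.$$

Also, the class number satisfies $h\le(1+\sqrt q)^{2g}$, so $\log h$ is polynomially bounded.

**Lemma 2.1.** *The class number of a function field of size $N$ can be found in expected time $p^{1/2}N^{O(1)}$.*

*Proof.* Harvey [Ha, Theorem 1.3] computes the zeta function of any hypersurface of degree $d$ in the two-dimensional torus over $\mathbb F_{p^a}$ in time $p^{1/2}(da\log p)^{O(1)}$. No smoothness is required. His condition $p\nmid d$ is met by multiplying the equation by a coordinate if necessary.

Following a suggestion in [Ha, §1.1], apply this to the curve $\varphi=0$, $xy\ne0$. It agrees with $C$ outside finitely many closed points. Its zeta function is therefore $P_C(T)/(1-qT)$ times a quotient of products of cyclotomic polynomials, where $P_C$ is the numerator of the zeta function of $C$. The roots of $P_C$ have absolute value $q^{-1/2}$. Removing the cyclotomic factors from the numerator thus recovers $P_C$, and $h=P_C(1)$. ∎

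All oracle queries below have polynomially bounded size. It therefore suffices to prove the oracle version of the Main Theorem.

**Lemma 2.2.** *Let $\mathfrak a$ be a divisor whose coefficients are written in binary and whose degree is polynomially bounded in absolute value. We can compute a linearly equivalent divisor of height at most $|\deg\mathfrak a|+2(g+d)$.*

*Proof.* Let $\mathfrak o$ be the pole divisor of $x$, so that $1\le\deg\mathfrak o\le d$. Represent classes as $\mathfrak b+j\mathfrak o$, with $\mathfrak b$ effective of degree less than $g+d$ and $j$ written in binary.

To put a divisor $\mathfrak c$ of polynomial height in this form, choose $j$ with $g\le\deg(\mathfrak c-j\mathfrak o)<g+d$. The Riemann–Roch space of $\mathfrak c-j\mathfrak o$ contains some $u\ne0$. Take $\mathfrak b=\mathfrak c-j\mathfrak o+\operatorname{div}u$.

We can therefore add and subtract classes in this form, and we reach the class of $\mathfrak a$ by doubling and adding. The result satisfies $|j|\deg\mathfrak o\le|\deg\mathfrak a|+g+d$. ∎

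Fix a polynomial $\rho(x,y)$ over $k$ that is nonzero in $E$. Call a geometric point of $C$ *admissible* if $x$ is finite there and $\rho\,\partial\varphi/\partial y$ does not vanish there. Put $\beta=d(d+\deg\rho)$.

**Lemma 2.3.** *Suppose $Q=q^m\ge400\beta^2$. We can sample a uniformly random admissible $P\in C(k_m)$ in expected time polynomial in the input size and $m$. For this distribution, $|\mathbb E\,\chi([P])|\le1/2$ in case (i) of (T4). Likewise $|\mathbb E\,\psi(f(P))|\le1/2$ in case (ii), provided no zero or pole of $f$ is admissible.*

*Proof.* By Bézout's theorem, at most $d+d(d-1+\deg\rho)=\beta$ points are inadmissible. Also $g\le\beta$. Hence there are at least $Q-3\beta\sqrt Q\ge0.85\,Q$ admissible $k_m$-points. Either character sum over them has absolute value at most $3\beta\sqrt Q+\beta\le Q/5$. This gives the bounds.

Admissible points correspond bijectively to the solutions of $\varphi=0$ with $\rho\,\partial\varphi/\partial y\ne0$. Choose $\xi\in k_m$ and $i\in\{1,\dots,d\}$ uniformly, and list the distinct roots of $\varphi(\xi,Y)$ in $k_m$. Accept if the $i$-th root exists and gives an admissible point. The output is uniform, and each trial succeeds with probability at least $0.85/d$. ∎

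We will also use the following observation. If a random variable $Z$ has $|Z|=1$, then $\operatorname{Re}\mathbb EZ\ge1-2\Pr(Z\ne1)$. Therefore
$$|\mathbb EZ|\le\tfrac12\quad\Longrightarrow\quad\Pr(Z\ne1)\ge\tfrac14. \tag{1}$$

## 3. Relations modulo $n$-th powers

For a tuple $f=(f_1,\dots,f_r)$ and $e\in\mathbb Z^r$, write $f^e=\prod f_i^{e_i}$.

**Proposition 3.1.** *Let $E$ be a finite product of function fields. Given $f_1,\dots,f_r\in E^*$ and $n\ge1$, we can compute a basis, with entries in $[0,n]$, of the lattice*
$$\Lambda_n=\{e\in\mathbb Z^r:f^e\in E^{*n}\}.$$

*Proof.* The lattice contains $n\mathbb Z^r$, so its Hermite basis has entries in $[0,n]$. By intersecting the lattices of the factors, we may assume that $E$ is a field.

*The case $n=p$.* The kernel of $d/dx$ on $E$ is $E^p$. Thus $e\in\Lambda_p$ if and only if
$$\sum_i e_i\,f_i^{-1}\frac{df_i}{dx}=0.$$
Clearing denominators and comparing coefficients gives a linear system over $\mathbb F_p$.

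*The case of a prime $n=\ell\ne p$.* Write $f_i=\rho_i/\rho_0$ with $\rho_i\in k[x,y]$, and put $\rho=\rho_0\cdots\rho_r$. Let $m$ be the least multiple of $\ell-1$ that is prime to $\ell$ and satisfies $Q=q^m\ge400\beta^2$. Then $\ell\mid Q-1$. Each admissible $P\in C(k_m)$ defines a homomorphism
$$\eta_P:\mathbb F_\ell^r\to\mu_\ell(k_m),\qquad e\mapsto f^e(P)^{(Q-1)/\ell},$$
which is trivial on $\Lambda_\ell/\ell\mathbb Z^r$.

We claim that if $e\notin\Lambda_\ell$, then $\Pr(\eta_P(e)\ne1)\ge1/4$. If $f^e$ is not an $\ell$-th power in $\bar kE$, this follows from Lemma 2.3 and (1). Otherwise $\operatorname{div}f^e=\ell\mathfrak a$, where $\mathfrak a$ is principal over $\bar k$ and hence over $k$. So $f^e=cu^\ell$ with $u\in E^*$ and $c\in k^*\setminus k^{*\ell}$. The norm of $c$ from $k_m$ to $k$ is $c^m\notin k^{*\ell}$, so $c$ is not an $\ell$-th power in $k_m$. In this case $\eta_P(e)\ne1$ for every admissible $P$. This proves the claim.

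Start with $U=\mathbb F_\ell^r$. Use (T2) to test whether $f^e$ is an $\ell$-th power for every $e$ in a basis of $U$, taking entries in $[0,\ell)$. If so, then $U=\Lambda_\ell/\ell\mathbb Z^r$ and we stop. If not, replace $U$ by $U\cap\ker\eta_P$ for a random $P$ and repeat. Logarithms in $\mu_\ell$ are found by enumeration. Each round lowers $\dim U$ with probability at least $1/4$, so the expected number of rounds is at most $4r$.

*The general case.* Start from $\Lambda_1=\mathbb Z^r$. Suppose that $j\ell\mid n$ with $\ell$ prime, and that the Hermite basis $e^{(1)},\dots,e^{(r)}$ of $\Lambda_j$ is known. Compute elements $u_i$ with $u_i^j=f^{e^{(i)}}$, and a generator $\zeta$ of $\mu_j(E)$. For $z\in\mathbb Z^r$,
$$\sum_i z_ie^{(i)}\in\Lambda_{j\ell}\iff\zeta^{z_0}u^z\in E^{*\ell}\ \text{ for some }z_0\in\mathbb Z.$$
The prime case therefore gives $\Lambda_{j\ell}$. At each stage, the $u_i$ are computed from the original $f_i$ with exponents at most $n$, so sizes do not accumulate. ∎

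For a function field $E$, we can compute a generator $\kappa$ of $k^*/k^{*n}$. Choose $\kappa$ at random until $\kappa^{(q-1)/\ell}\ne1$ for all primes $\ell\mid\gcd(n,q-1)$; each trial succeeds with probability at least $1/n$. Adjoining $\kappa$ to the tuple in Proposition 3.1 gives the relations modulo $k^*E^{*n}$ as well.

## 4. Selmer groups from the class number

Let $T$ be a finite set of places of a function field $E$. Let $\operatorname{Pic}_T(E)$ be the quotient of $\operatorname{Pic}(E)$ by the classes of the places in $T$. Put
$$\operatorname{Sel}_T(E)=\{a\in E^*:\ n\mid v_{\mathfrak p}(a)\text{ for all }\mathfrak p\notin T\}.$$

**Proposition 4.1.** *Suppose we are given $E$, its class number $h$, and $n$.*

(a) *We can compute a finite set $T_0$ such that $\operatorname{Pic}_T(E)$ is finite of order prime to $n$ for every finite $T\supseteq T_0$.*

(b) *Given such a set $T$, we can compute elements that generate $\operatorname{Sel}_T(E)$ modulo $E^{*n}$.*

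*Proof.* Write $h=h_1h_2$, where $\gcd(h_2,n)=1$ and every prime factor of $h_1$ divides $n$. The group $G=h_2\operatorname{Pic}^0(E)$ has order $h_1$. Let $\operatorname{Div}^0_T$ be the lattice of degree-zero divisors supported on $T$. For $j\mid h$, put
$$H_T(j)=\{\mathfrak a\in\operatorname{Div}^0_T:\ j\mathfrak a\text{ is principal}\}.$$

*Step 1: computing $H_T(h_2)$ for any $T$.* We have $H_T(h)=\operatorname{Div}^0_T$. We descend from $h$ to $h_2$ by removing one prime $\ell\mid n$ at a time.

Let $(\mathfrak a_i)$ be a basis of $H_T(j\ell)$. By Lemma 2.2, compute $\mathfrak b_i\sim j\mathfrak a_i$ of height at most $2(g+d)$. Then compute $f_i$ with $\operatorname{div}f_i=\ell\mathfrak b_i$. We have
$$\sum e_i\mathfrak a_i\in H_T(j)\iff\sum e_i\mathfrak b_i\text{ is principal}\iff f^e\in k^*E^{*\ell}.$$
Hence §3 gives $H_T(j)$.

There are at most $\log_2h$ stages. All these lattices contain $h\operatorname{Div}^0_T$. Their Hermite bases, relative to a fixed basis of $\operatorname{Div}^0_T$, therefore have entries at most $h$.

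*Step 2: proof of (a).* Use Lemma 2.3 with $\rho=1$ and the least permitted $m$. Start with $T$ consisting of the places under a point of $C(k_m)$ and a point of $C(k_{m+1})$. Then $T$ supports a divisor of degree one.

Let $G_T\subseteq G$ be the image of $h_2\operatorname{Div}^0_T$. Its order is $[\operatorname{Div}^0_T:H_T(h_2)]$, which Step 1 computes. If this order is less than $h_1$, sample independent points $P,P'\in C(k_m)$. Add their places to $T$ if doing so enlarges $G_T$, and repeat.

Suppose $G_T\ne G$. Then $\{\gamma\in\operatorname{Pic}^0(E):h_2\gamma\in G_T\}$ is a proper subgroup, so some nontrivial character $\chi$ of $\operatorname{Pic}^0(E)$ is trivial on it. Extend $\chi$ to a character of finite order of $\operatorname{Pic}(E)\cong\operatorname{Pic}^0(E)\times\mathbb Z$. By independence,
$$\mathbb E\,\chi([P]-[P'])=|\mathbb E\,\chi([P])|^2\le\tfrac14.$$
By (1), each trial enlarges $G_T$ with probability at least $1/4$. At most $\log_2h$ enlargements occur. Let $T_0$ be the final set.

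If $T\supseteq T_0$, then $T$ supports a divisor of degree one and the image of $\operatorname{Div}^0_T$ contains $G$. So $\operatorname{Pic}_T(E)$ is a quotient of $\operatorname{Pic}^0(E)/G$, which has order $h_2$.

*Step 3: proof of (b).* Let $(\mathfrak a_i)$ be the computed basis of $H_T(h_2)$. There are functions $u_i$ with $\operatorname{div}u_i=h_2\mathfrak a_i$. They may be exponentially large, and we do not compute them. Instead, write
$$h_2\mathfrak a_i=\mathfrak a_i'+n\mathfrak a_i'',$$
with both divisors supported on $T$ and the coefficients of $\mathfrak a_i'$ in $[0,n)$. Then $|\deg\mathfrak a_i''|\le\sum_{\mathfrak p\in T}\deg\mathfrak p$.

By Lemma 2.2, compute $\mathfrak b_i\sim\mathfrak a_i''$ of polynomial height. The divisor $\mathfrak a_i'+n\mathfrak b_i$ is principal and has polynomial height, so we can compute a function $a_i$ with this divisor. By construction,
$$a_i\in\operatorname{Sel}_T(E),\qquad a_i\in u_i\,k^*E^{*n}.$$

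We output the $a_i$ and $\kappa$. To see that they generate, let $a\in\operatorname{Sel}_T(E)$. Outside $T$, its divisor is $n\mathfrak c$ for some $\mathfrak c$. The class of $\mathfrak c$ in $\operatorname{Pic}_T(E)$ is killed by $n$, so it is trivial. After dividing $a$ by an $n$-th power, we may thus assume that $\operatorname{div}a$ is supported on $T$. It then lies in $H_T(h_2)$, say $\operatorname{div}a=\sum e_i\mathfrak a_i$. Hence
$$a^{h_2}\in k^*\prod u_i^{e_i}\subseteq k^*E^{*n}\prod a_i^{e_i}.$$
Since $h_2$ is invertible modulo $n$, the class of $a$ lies in the group generated by the output. ∎

## 5. Trivializing a cocycle

Let $F$ be a function field. Let $L=F[\theta]$, where the minimal polynomial $\pi$ of $\theta$ is separable of degree $n$, possibly reducible. Put $L_r=L^{\otimes_F r}$. We compute only in $L_1,L_2,L_3$, which we decompose into fields by (T2).

For the proofs, let $\Omega$ be a splitting field of $\pi$. It is never constructed. Put $\Gamma=\operatorname{Gal}(\Omega/F)$ and $I=\operatorname{Hom}_{F\text{-alg}}(L,\Omega)$, so that $|I|=n$. By Galois descent, $L_r$ is the algebra of $\Gamma$-equivariant functions $I^r\to\Omega$.

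Define $\partial:L_r^*\to L_{r+1}^*$ and $\operatorname{Nm}:L_{r+1}^*\to L_r^*$ by
$$(\partial u)(i_0,\dots,i_r)=\prod_{\nu=0}^r u(i_0,\dots,\widehat{i_\nu},\dots,i_r)^{(-1)^\nu},$$
$$(\operatorname{Nm}u)(i_1,\dots,i_r)=\prod_{i\in I}u(i,i_1,\dots,i_r).$$
Both maps can be computed without $\Omega$. The first is the alternating product of the maps that insert a tensor factor $1$. The second is the norm along the first tensor factor.

We have $\partial\partial u=1$, and
$$u^n=\operatorname{Nm}(\partial u)\cdot\partial(\operatorname{Nm}u). \tag{2}$$
To prove (2), take the product of the formula for $\partial u$ over $i_0\in I$. The factor with $\nu=0$ gives $u^n$, and the others give $(\partial\operatorname{Nm}u)^{-1}$.

**Proposition 5.1.** *Suppose we are given $c\in L_3^*$ with $\partial c=1$, and the class numbers of the field factors of $L$. We can decide whether $c=\partial b$ for some $b\in L_2^*$, and compute such a $b$ if one exists.*

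*Proof.* *Step 1: choosing the places.* Compute a finite set $S$ of places of $K$ containing:

* the infinite place;
* the poles of the coefficients of the characteristic polynomials over $K$ of $\theta$, $\pi'(\theta)^{-1}$, $c$ and $c^{-1}$;
* the places below the sets $T_0$ of Proposition 4.1, for all field factors of $L$.

Outside $S$, the polynomial $\pi$ is integral and has unit discriminant, so $\Omega/F$ is unramified there. All values of $c$ are units outside $S$.

Let $T$ be the set of places of the factors of $L$ above $S$. Define $\operatorname{Pic}_T(L)$ and $\operatorname{Sel}_T(L)$ as products over these factors. By Proposition 4.1, $\operatorname{Pic}_T(L)$ has order prime to $n$, and we can compute generators $a_1,\dots,a_r$ of $\operatorname{Sel}_T(L)$ modulo $L^{*n}$. Define elements of $L_2^*$ by
$$f_0=\operatorname{Nm}c,\qquad f_\nu=\partial a_\nu\quad(1\le\nu\le r).$$
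By (2), $\partial f_0=c^n$. Also $\partial f_\nu=1$ for $\nu\ge1$.

*Step 2: a special solution.* We show that if $c$ is a coboundary, then there are $b\in L_2^*$ and integers $e_1,\dots,e_r$ with
$$\partial b=c,\qquad b^n=f_0f_1^{e_1}\cdots f_r^{e_r}. \tag{3}$$

Start with any $b$ such that $\partial b=c$. Let $v$ be a place of $F$ not above $S$. Choose a normalized valuation $w$ of $\Omega$ above $v$, with decomposition group $\Gamma_w$. The places of $L$ above $v$ correspond to the $\Gamma_w$-orbits on $I$. Since there is no ramification, $\lambda\in L^*$ has valuation $w(\lambda(i))$ at the place corresponding to $i$.

Put $\omega(i,j)=w(b(i,j))$. As the values of $c$ are units at $w$,
$$\omega(i,l)=\omega(i,j)+\omega(j,l).$$
Fix $i_0\in I$ and put $d_v(j)=\omega(i_0,j)$. Then $\omega(i,j)=d_v(j)-d_v(i)$.

For $\gamma\in\Gamma_w$ we have $\omega(\gamma i,\gamma j)=\omega(i,j)$, so $d_v(\gamma j)-d_v(j)$ does not depend on $j$. Its sum over $j\in I$ is zero, so it vanishes. Thus $d_v$ is constant on $\Gamma_w$-orbits. Moreover $d_v=0$ for almost all $v$. The functions $d_v$ therefore define a divisor $\mathfrak d$ of $L$ supported outside $T$.

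Multiplication by $n$ is surjective on $\operatorname{Pic}_T(L)$. Hence there is $u\in L^*$ with $\operatorname{div}u\equiv\mathfrak d\pmod n$ outside $T$. Replace $b$ by $b/\partial u$, which leaves $\partial b$ unchanged. Since $(\partial u)(i,j)=u(j)/u(i)$, all the valuations $w(b(i,j))$ considered above are now divisible by $n$.

It follows that $\operatorname{Nm}b\in\operatorname{Sel}_T(L)$. Write $\operatorname{Nm}b=\lambda^n\prod a_\nu^{e_\nu}$. By (2),
$$b^n=f_0\,(\partial\lambda)^n\prod_{\nu\ge1}f_\nu^{e_\nu}.$$
So $b/\partial\lambda$ satisfies (3).

*Step 3: a linear system modulo $n$.* Let $f=(f_0,\dots,f_r)$, and consider the group
$$W=\{(u,e)\in L_2^*\times\mathbb Z^{r+1}:\ u^n=f^e\}.$$
For $(u,e)\in W$ we have $(\partial u)^n=c^{ne_0}$. We thus get a homomorphism
$$\Theta:W\to\mathbb Z/n\times\mu_n(L_3),\qquad\Theta(u,e)=\big(e_0\bmod n,\ c^{-e_0}\,\partial u\big).$$

If $c$ is a coboundary, then (3) shows that $(1\bmod n,\,1)$ lies in the image of $\Theta$. Conversely, suppose $\Theta(u,e)=(1\bmod n,\,1)$, and write $e_0=1+nj$. Then
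$$\partial(uf_0^{-j})=c^{1+nj}c^{-nj}=c. \tag{4}$$

It remains to test membership in the image. Proposition 3.1 gives a basis $(e^{(\nu)})$ of $\{e:f^e\in L_2^{*n}\}$ with entries in $[0,n]$. Compute elements $u_\nu$ with $u_\nu^n=f^{e^{(\nu)}}$. Then $W$ is generated by the pairs $(u_\nu,e^{(\nu)})$ together with generators of $\mu_n(L_2)\times\{0\}$.

The target of $\Theta$ is a product of at most $n^3+1$ cyclic groups of order dividing $n$, each of which can be listed. Membership is therefore a system of linear congruences of polynomial size. If it is solvable, choose a solution with entries in $[0,n)$. The element $uf_0^{-j}$ in (4) is then a product of polynomially many elements of polynomial size, so we can compute it. ∎

## 6. Central simple algebras

### 6.1 The split case

The passage to a cocycle below is Brauer's classical construction; see [Ja, Ch. 2], and [KM] for its algorithmic form.

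**Proposition 6.1.** *Let $A$ be central simple of degree $n$ over a function field $F$. With a class number oracle, we can decide whether $A\cong M_n(F)$. If so, we can compute an $A$-module of dimension $n$ over $F$.*

*Proof.* Choose $\theta\in A$ with separable minimal polynomial of degree $n$. Put $L=F[\theta]$ and use the notation of §5. The primitive idempotents $\epsilon_i$ $(i\in I)$ of $L\otimes\Omega$ are $n$ nonzero orthogonal idempotents of $A_\Omega=A\otimes\Omega$. Hence $A_\Omega\cong M_n(\Omega)$, and each $\epsilon_iA_\Omega\epsilon_j$ is one-dimensional.

Next choose $z\in A$ such that
$$\Phi:L_2\to A,\qquad\lambda\otimes\lambda'\mapsto\lambda z\lambda'$$
is bijective. With $z_{ij}=\epsilon_iz\epsilon_j$, we have $\Phi(u)=\sum_{i,j}u(i,j)z_{ij}$. So $\Phi$ is bijective exactly when all $z_{ij}$ are nonzero.

Each of these two choices requires the coordinates of an element to avoid the zeros of a nonzero polynomial of degree at most $n^2$. For $\theta$ it is the discriminant of the reduced characteristic polynomial, and for $z$ it is $\det\Phi$. Draw coordinates from a set of $2n^2$ polynomials in $\mathbb F_p[s]$ of degree $O(\log 2n)$. By the Schwartz–Zippel lemma, each choice succeeds with probability at least $1/2$. Success is checked by linear algebra.

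Define $c$ by
$$z_{ij}z_{jl}=c(i,j,l)\,z_{il}.$$
This function is $\Gamma$-equivariant and nowhere zero, so $c\in L_3^*$. Associativity gives $\partial c=1$.

To compute $c$, note that $\Phi^{-1}(z\lambda z)(i,l)=\sum_j\lambda(j)c(i,j,l)$ for $\lambda\in L$. If $(\lambda_\nu)$ and $(\lambda_\nu^*)$ are trace-dual bases of $L/F$, it follows that
$$c(i,j,l)=\sum_\nu\lambda_\nu^*(j)\,\Phi^{-1}(z\lambda_\nu z)(i,l).$$
This is an explicit formula in $L_3$.

Suppose $A=\operatorname{End}_F(V)$. As $F$ is infinite, there is $\xi\in V$ with all $\epsilon_i\xi\ne0$. Let $e_{ij}$ be the matrix units for the basis $(\epsilon_i\xi)$ of $V\otimes\Omega$. They satisfy $\gamma e_{ij}=e_{\gamma i,\gamma j}$ for $\gamma\in\Gamma$. Hence $z_{ij}=b(i,j)e_{ij}$ defines an element $b\in L_2^*$, and $c=\partial b$.

Conversely, suppose $c=\partial b$. Then the elements $e_{ij}=z_{ij}/b(i,j)$ satisfy $e_{ij}e_{jl}=e_{il}$ and form a system of matrix units. The element
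$$a=\Phi(b^{-1})=\sum_{i,j}e_{ij}\in A$$
has rank one in $A_\Omega$. So $Aa$ has dimension $n$ over $F$, and $A\cong\operatorname{End}_F(Aa)$.

Thus $A$ is split exactly when $c$ is a coboundary. Proposition 5.1 decides this and supplies $b$, from which we obtain the module $Aa$. ∎

### 6.2 Proof of the Main Theorem, part 1

Let $A$ have degree $n$ and unknown index $m_0$. Choose an $F$-basis of $A$ containing $1$. In the induced bases, the isomorphism $A\otimes A^{\mathrm{op}}\to\operatorname{End}_F(A)$ has a nonzero determinant. Compute a nonempty finite set $\Sigma$ of places of $F$ containing the zeros of this determinant and the poles of the structure constants.

At a place $v\notin\Sigma$, the basis spans an Azumaya algebra over the completed valuation ring. That ring has trivial Brauer group, since its residue field is finite. So $A$ splits at $v$.

Compute $\varpi\in F$ with $v(\varpi)=1$ for all $v\in\Sigma$. Put $F_1=F$ and
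$$F_m=F[Y]/(Y^m+\varpi Y+\varpi)\qquad(2\le m\le n).$$
These polynomials are Eisenstein at every $v\in\Sigma$ and have nonzero derivative. Thus $F_m/F$ is a separable field extension of degree $m$, with local degree $m$ at every $v\in\Sigma$.

We use two standard facts [Re, §§31–32]. A local extension of degree $m$ multiplies Hasse invariants by $m$. A central simple algebra over a global field splits if it splits at every place.

All local invariants of $A$ are killed by $m_0$. By these two facts, $F_{m_0}$ splits $A$. On the other hand, the degree of every finite splitting field is divisible by $m_0$. Therefore $m_0$ is the least $m$ such that $F_m$ splits $A$.

Apply Proposition 6.1 to $A\otimes_FF_m$ for $m=1,2,\dots$ until it reports a split algebra. This gives $m_0$ and a module $V$ of dimension $n$ over $F_{m_0}$. As an $A$-module, $V$ has dimension $nm_0$ over $F$. The simple $A$-module has dimension $(n/m_0)m_0^2=nm_0$, so $V$ is simple.

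Finally, compute $\Delta=\operatorname{End}_A(V)^{\mathrm{op}}$ by linear algebra. Select a right $\Delta$-basis of $V$ from a $K$-basis. Writing the action of $A$ in this basis gives $A\cong M_{n/m_0}(\Delta)$. ∎

## 7. Modules and Ore polynomials

Splitting factors recursively could make coefficient sizes grow at every level. We avoid this by computing a whole composition series at once.

### Proof of the Main Theorem, part 2

Let $B$ be the unital algebra generated by the given matrices, and let $M=K^d$. Compute a basis of $B$ consisting of words of length less than $d^2$ in the generators, by repeatedly appending generators and keeping independent words.

By (T2), compute the radical $J$ of $B$ and the simple components $A_\nu$ of $B/J$. Their centres are found by linear algebra. By part 1, compute a simple module $V_\nu$ for each $A_\nu$.

Next compute the chain $M\supseteq JM\supseteq\dots\supseteq J^dM=0$. Select a basis of $J^{i+1}M$ from the products of a fixed basis of $J$ with the chosen basis of $J^iM$. Each selected vector is obtained by applying at most $d$ fixed matrices to a standard basis vector, so it has polynomial size.

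Each layer $M'=J^iM/J^{i+1}M$ is a semisimple module. For every $\nu$, compute a $K$-basis of $\operatorname{Hom}_B(V_\nu,M')$. The images of these basis elements are simple submodules, and together they span $M'$. Go through the images in order, keeping each one that is not contained in the sum of those already kept. The partial sums form a composition series of $M'$. Lifting these series to $M$ finishes the proof. ∎

### Proof of the Main Theorem, part 3

Put $R=D[X;\sigma,\delta]$ and $m=\deg f$. We may assume that $f$ is monic, and restore the leading coefficient in the leftmost factor at the end.

Since $\sigma$ and $\delta$ are $K$-linear, $K$ is central in $R$. Identify $M=R/Rf$ with the polynomials of degree less than $m$. Compute the matrices over $K$ by which $X$ and a $K$-basis of $D$ act on $M$. Part 2 gives a composition series of left $R$-modules
$$M=M_0\supset M_1\supset\dots\supset M_l=0.$$

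Left ideals of $R$ are principal, so $M_i=Rg_i/Rf$ for a unique monic $g_i$. Here $g_0=1$ and $g_l=f$. For $i<l$, the polynomial $g_i$ is the unique monic element of $M_i$ of degree $m-\dim_DM_i$. It is found by solving one linear system over $K$.

Write $g_i=u_ig_{i-1}$. The coefficients of $u_i$ solve a linear system over $K$ whose columns are the polynomials $aX^jg_{i-1}$, with $a$ in the basis of $D$ and $j\le m$. These columns have polynomial size by (T1).

Right multiplication by $g_{i-1}$ induces an isomorphism
$$R/Ru_i\cong Rg_{i-1}/Rg_i\cong M_{i-1}/M_i.$$
This module is simple, so $u_i$ is irreducible. Thus $f=u_l\cdots u_1$ is a complete factorization. Together with Lemma 2.1, this proves the Main Theorem. ∎

### Proof of Corollary A

Let $D=\mathbb F_q(t)$, and suppose first that $\sigma\ne\mathrm{id}$. Choose $a\in D$ with $\sigma(a)\ne a$. Comparing $\delta(ab)$ with $\delta(ba)$ gives
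$$\delta(b)=\frac{\delta(a)}{\sigma(a)-a}\,\big(\sigma(b)-b\big).$$
So $\sigma$ and $\delta$ are both linear over the fixed field of $\sigma$.

Since $t$ is transcendental, the polynomial $\prod_{i=0}^{\mu-1}(Y-\sigma^i(t))$ has a nonconstant coefficient $s$. This coefficient is fixed by $\sigma$. It has degree at most $\mu$ as a rational function, because each $\sigma^i(t)$ has degree one.

If $\sigma=\mathrm{id}$, take $s=t^p$ instead.

In both cases $\sigma$ and $\delta$ are linear over $K=\mathbb F_p(s)$, and $[D:K]\le\mu\log_pq$. Write $s=s_1(t)/s_2(t)$ in lowest terms. The minimal polynomial of $t$ over $\mathbb F_q(s)$ is proportional to $s_1(Y)-s\,s_2(Y)$. This lets us rewrite the input over $K$ in time $(\mu N)^{O(1)}$. Apply part 3 and substitute back for $s$. ∎

### Proof of Corollary B

Let $\sigma$ be the given generator, let $n=[E:F]$, and put $R=E[X;\sigma]$. The polynomial $X-b$ divides $X^n-a$ on the right exactly when $\mathrm N_{E/F}(b)=a$.

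The cyclic algebra $R/R(X^n-a)$ is simple, so all its simple modules are isomorphic. Hence all irreducible factors of $X^n-a$, in all factorizations, have the same degree. Factor $X^n-a$ by part 3. If the rightmost factor is $X-b$, return $b$. Otherwise there is no solution. ∎
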